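\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\He}{\mathcal{H}^\e}
\newcommand{\Ho}{\mathcal{H}^0}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}^\e}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{\textbf{Thin $\mathcal{PT}$-symmetric waveguide:\\
a short proof of uniform resolvent convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
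We consider a general second order $\mathcal{PT}$-symmetric operator in a thin
layer and give a short proof of Borisov's theorem on its uniform resolvent
convergence, including both estimates for the rate. No approximate solution is
constructed. We observe that the conormal flux of the exact solution is small and
average the equation across the layer. This works on the whole resolvent set of the
limiting operator. Repeating the same step yields complete asymptotic expansions of
the eigenvalues and eigenfunctions when the first order coefficients are real or the
limiting eigenvalue is simple. An example shows that otherwise the eigenvalues need
not be real.
\end{abstract}

\section{Introduction}

An operator is called $\mathcal{PT}$-symmetric if it commutes with the product of a
spatial reflection $\Pp$ and the complex conjugation $\mathcal{T}$. Such operators
have attracted attention since the paper \cite{BB}, because their spectrum can be
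real in the absence of self-adjointness. A waveguide in which this symmetry comes
from a Robin condition with imaginary coefficient was introduced by Borisov and
Krej\v{c}i\v{r}\'{\i}k \cite{BK1}.

In work \cite{BK2} the same authors let the width $\e$ of the waveguide tend to zero
and proved uniform resolvent convergence to a self-adjoint Schr\"odinger operator.
Curved layers were treated later in \cite{KRRS}. In both works the differential
expression in the layer is the Laplacian.

The general case, with all coefficients present and depending on the fast transversal
variable, was studied by Borisov \cite{B}. His main result, \cite[Thm.~2.2]{B},
identifies the limiting operator and estimates the difference of the resolvents in
$L_2$ and, after adding a corrector, in $W_2^1$. The proof, the only one known to us
in this generality, follows the scheme of \cite{BK2}. The right hand side is split
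into two parts, and one of them is handled by a bound on the numerical range. For the
other, a two-scale ansatz is substituted into the equation, and the discrepancy is
rearranged into four forms which are then estimated. The spectral consequences are
obtained in \cite{B} by a Birman--Schwinger reduction, a formal multiscale
construction and a separate justification.

The present work gives a simpler proof, which deals only with the exact solution $u$.
The conormal flux of $u$ vanishes on the boundary, and by the equation its
transversal derivative is bounded. Hence the flux is $O(\e)$ in the whole layer. The
equation averaged across the layer is then the limiting equation up to a small error,
and the corrector is read off from the definition of the flux. The splitting, the
ansatz and the computation of its discrepancy are not needed. The only analytic tools
are the one-dimensional Poincar\'e inequality and the difference quotient estimate
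which is required anyway to describe the domain of the operator; we include its proof.
The same averaging step, repeated, gives the complete asymptotic expansions together
with their error bounds.

The ingredients are known in other settings. Comparing a solution in a thin domain
with its transversal mean, with the help of uniform estimates for second derivatives,
goes back at least to Hale and Raugel \cite{HR}; see \cite{KS} for a recent use of
averaging. That the tangential derivatives and the normal flux are the right unknowns
in a stratified medium is a basic idea of the theory of laminates \cite{CKV}, and
explicit limiting equations for stratified plates were found in \cite{GM}.
Invertibility is deduced from an a priori estimate and the injectivity of the adjoint,
as in \cite{KRRS}. The use of the form $(u,\Pp v)$ to prove reality of eigenvalues is
taken from \cite{B}; see also \cite{LT}, \cite{CGS}. The reduction to a matrix by
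Riesz projectors is classical \cite{K}.

The paper is organized as follows. The second section contains the statements. In the
third section we establish the basic properties of the two operators, and in the
fourth we prove the main theorem. The fifth and sixth sections derive its consequences
for the spectrum.

\section{Statement of problem and main results}

We write $x=(x',x_n)\in\R^n$, $n\geqslant2$, $\p_j=\p/\p x_j$, $\xi=x_n/\e$, and
\[
\Om^\e:=\R^{n-1}\times(-\e/2,\e/2),\qquad \Om:=\R^{n-1}\times(-1/2,1/2).
\]
For $\e\in[0,\e_0]$ and $i,j=1,\ldots,n$ we are given real functions
$A_{ij}=A_{ji}$ and complex functions $A_j$, $A_0$ of $(x',\xi,\e)$, and a real
function $\alpha(x',\e)$. Uniformly in $\e$, the functions $A_{ij}$, $A_j$, $\alpha$
are bounded in $W_\infty^1(\Om)$, the function $A_0$ is bounded in $L_\infty(\Om)$,
and
\begin{equation}\label{ell}
\sum_{i,j=1}^n A_{ij}\zeta_i\zeta_j\geqslant c_0|\zeta|^2,
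\qquad \zeta\in\R^n,\quad c_0>0.
\end{equation}
The $\mathcal{PT}$-symmetry is expressed by the following conditions, in which
$1\leqslant i,j\leqslant n-1$:
\begin{equation}\label{par}
\begin{aligned}
&A_{ij},\ A_{nn},\ \RE A_j,\ \IM A_n,\ \RE A_0 &&\text{are even in }\xi,\\
&A_{nj},\ \IM A_j,\ \RE A_n,\ \IM A_0 &&\text{are odd in }\xi.
\end{aligned}
\end{equation}
Let $\eta=\eta(\e)$ be the sum of the norms
$\|F(\cdot,\e)-F(\cdot,0)\|_{L_\infty(\Om)}$ over all the coefficients
$F=A_{ij},A_j,A_0,\alpha$. We assume that $\eta(\e)\to0$ as $\e\to+0$.

In $\Om^\e$ the coefficients are always evaluated at $\xi=x_n/\e$. The perturbed
operator is
\begin{equation}\label{He}
\He:=-\sum_{i,j=1}^n\p_iA_{ij}\p_j
+\sum_{j=1}^n\big(A_j\p_j-\p_j\overline{A_j}\big)+A_0
\end{equation}
in $L_2(\Om^\e)$. Its domain consists of the functions $u\in W_2^2(\Om^\e)$ whose
\emph{flux}
\begin{equation}\label{flux}
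q:=\sum_{j=1}^nA_{nj}\p_ju+(\overline{A_n}+\iu\alpha)u
\end{equation}
vanishes on $\p\Om^\e$.

The limiting operator acts in $L_2(\R^{n-1})$ on the domain $W_2^2(\R^{n-1})$:
\begin{gather*}
\Ho:=-\sum_{i,j=1}^{n-1}\p_iA_{ij}^0\p_j
+\sum_{j=1}^{n-1}\big(A_j^0\p_j-\p_j\overline{A_j^0}\big)+A_0^0,\\
A_{ij}^0:=\Big\langle A_{ij}-\frac{A_{in}A_{nj}}{A_{nn}}\Big\rangle,\qquad
A_j^0:=\Big\langle A_j-\frac{A_nA_{nj}}{A_{nn}}\Big\rangle,\\
A_0^0:=\Big\langle A_0+\frac{\alpha^2-2\iu\alpha\RE A_n-|A_n|^2}{A_{nn}}\Big\rangle,
\qquad\text{where}\quad
\langle F\rangle:=\int_{-1/2}^{1/2}F(x',\xi,0)\di\xi.
\end{gather*}
The transversal mean and the corrector are
\begin{align}
(\Q f)(x')&:=\frac1\e\int_{-\e/2}^{\e/2}f(x)\di x_n,\nonumber\\
(\W w)(x)&:=-\int_0^{x_n/\e}\frac1{A_{nn}}
\Big(\sum_{j=1}^{n-1}A_{nj}\p_jw(x')+(\overline{A_n}+\iu\alpha)w(x')\Big)\di\xi.
\label{corr}
\end{align}
Functions of $x'$ are regarded also as functions on $\Om^\e$. The main theorem is as
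follows.

\begin{theorem}\label{th1}
Operator $\Ho$ is self-adjoint. Let $\mathbb{M}\subset\mathbb{C}\setminus\sigma(\Ho)$
be compact. Then $\mathbb{M}\cap\sigma(\He)=\emptyset$ for sufficiently small $\e$.
For $\lambda\in\mathbb{M}$ and $f\in L_2(\Om^\e)$ the functions
$u:=(\He-\lambda)^{-1}f$ and $u^0:=(\Ho-\lambda)^{-1}\Q f$ satisfy
\begin{align}
\|u-u^0\|_{L_2(\Om^\e)}&\leqslant C(\e+\eta)\|f\|_{L_2(\Om^\e)},\label{est0}\\
\|u-u^0-\e\W u^0\|_{W_2^1(\Om^\e)}&\leqslant C(\e+\eta)\|f\|_{L_2(\Om^\e)},
\label{est1}
\end{align}
where $C$ is independent of $\e$, $\lambda$ and $f$.
\end{theorem}

This contains \cite[Thm.~2.2]{B}. There $\lambda$ must in addition lie outside a
parabolic neighborhood of the real axis, and $\eta$ also includes the differences of
the gradients of $A_{ij}$.

\begin{remark}\label{rm1}
We have corrected three slips in the statement in \cite{B} (we refer throughout to
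the arXiv version).

(a) Continuity of $A_0$ in $\e$ is assumed there in words, but $A_0$ is left out of
the formula for $\eta$. The Neumann operator $-\Delta+\sqrt\e$ shows that it must be
included.

(b) The printed corrector has a superfluous sum over $i$ and lacks the factor
$1/A_{nn}$ at $\overline{A_n}$. Formula \eqref{corr} is the solution of the equation
for the corrector used in \cite[\S4]{B}.

(c) The bound for $\nabla\alpha$ is not explicitly said to be uniform in $\e$.
Estimate \eqref{est1} needs this: for the Laplacian with $\alpha=\e\sin(x_1/\e^3)$,
the gradient of $\e\W u^0$ is of order $\e^{-1}$, while those of $u$ and $u^0$ are
bounded. Estimate \eqref{est0} does not need it, see Remark~\ref{rm2}.
\end{remark}

We turn to the spectrum. For an isolated eigenvalue $\lambda^0$ of $\Ho$ of finite
multiplicity $m$ we shall use the condition
\begin{equation}\label{real}
m=1\qquad\text{or}\qquad A_1,\ldots,A_n\ \text{are real}.
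\end{equation}

\begin{theorem}\label{th2}
Let $\mathbb{M}\subset\mathbb{C}$ be compact and $d>0$. For small $\e$ the set
$\sigma(\He)\cap\mathbb{M}$ lies in the $d$-neighborhood of
$\sigma(\Ho)\cap\mathbb{M}$. Near $\lambda^0$ the spectrum of $\He$ consists of
exactly $m$ eigenvalues, counted with algebraic multiplicity, and they converge to
$\lambda^0$. Under condition \eqref{real} they are real and semisimple for small $\e$.
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{real}. Let $A_{ij}$, $A_j$, $A_0$, $\alpha$, as functions on $\Om$, be
independent of $\e$ and have bounded derivatives of all orders in $x'$. Then the
eigenvalues $\lambda_1^\e\leqslant\ldots\leqslant\lambda_m^\e$ converging to
$\lambda^0$ have complete asymptotic expansions
\begin{equation}\label{as1}
\lambda_k^\e\sim\lambda^0+\sum_{p=1}^\infty\e^p\Lambda_k^{(p)}.
\end{equation}
If moreover $|\lambda_k^\e-\lambda_j^\e|\geqslant c\e^\kappa$ for $k\ne j$ with some
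$c,\kappa>0$, the eigenfunctions can be chosen so that
\begin{equation}\label{as2}
\psi_k^\e(x)\sim\e^{-1/2}\Big(\phi_k(x')
+\sum_{p=1}^\infty\e^p\phi_k^{(p)}(x',\xi)\Big)\quad\text{in}\quad W_2^1(\Om^\e),
\end{equation}
where $\phi_1,\ldots,\phi_m$ is an orthonormal basis of $\ker(\Ho-\lambda^0)$.
\end{theorem}

These two statements correspond to \cite[Thms.~2.3,~2.4]{B}, where \eqref{real} is
not imposed. However, the proofs of reality and of the expansions given there use the
identity $(\He)^*=\Pp\He\Pp$, which can fail for complex $A_j$. Example~\ref{ex}
shows that without \eqref{real} the statement on reality is false. We make no claim
about \eqref{as1}, \eqref{as2} in that case. Theorem~\ref{th1} needs no such
restriction.

\section{Qualitative properties of operators $\He$ and $\Ho$}

We equip $\Om^\e$ with the measure $\e^{-1}\di x$, which does not affect
\eqref{est0}, \eqref{est1}. By $(\cdot,\cdot)$ and $\|\cdot\|$ we denote the scalar
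product and the norm in $L_2$, and by $\|\cdot\|_1$ the norm in $W_2^1$. For functions
of $x'$ they coincide with those over $\R^{n-1}$, and $\Q$ is an orthogonal projector.
Constants $C$ do not depend on $\e$.

We collect a function and its tangential derivatives into one vector:
\[
Du:=(u,\p_1u,\ldots,\p_{n-1}u),\qquad
D^*(F_0,\ldots,F_{n-1}):=F_0-\sum_{j=1}^{n-1}\p_jF_j.
\]
Both operations commute with $\Q$. Let
\begin{gather*}
a:=\frac{(A_n+\iu\alpha,A_{n1},\ldots,A_{n,n-1})}{A_{nn}},\qquad
b:=\frac{(\overline{A_n}+\iu\alpha,A_{n1},\ldots,A_{n,n-1})}{A_{nn}},\\
M:=\begin{pmatrix}A_0&(A_j)\\(\overline{A_i})&(A_{ij})\end{pmatrix}_{1\leqslant
i,j\leqslant n-1},\qquad B:=M-A_{nn}(a_ib_j)_{0\leqslant i,j\leqslant n-1}.
\end{gather*}
Then $q=A_{nn}(\p_nu+b\cdot Du)$, where the dot product is bilinear. Expression
\eqref{He} applied to $u$ equals
\[
D^*(MDu+A_{nn}a\,\p_nu)-\p_nq=D^*(BDu+aq)-\p_nq;
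\]
the two terms $\iu\alpha\p_nu$ on the left cancel. Accordingly, we define on
$W_2^1(\Om^\e)$ the form
\begin{align*}
\h^\e(u,v):={}&(BDu+aq,Dv)+(q,\p_nv)\\
={}&\sum_{i,j=1}^n(A_{ij}\p_ju,\p_iv)
+\sum_{j=1}^n\big((A_j\p_ju,v)+(u,A_j\p_jv)\big)\\
&+(A_0u,v)+\iu(\alpha\p_nu,v)+\iu(\alpha u,\p_nv).
\end{align*}

Since $A_{nj}/A_{nn}$ is odd in $\xi$ for $j<n$, the matrix $\langle B\rangle$ has
the entries $A_0^0$, $A_j^0$, $\overline{A_i^0}$, $A_{ij}^0$, placed as in $M$. Thus
\[
\Ho=D^*\langle B\rangle D,\qquad\text{and we let}\quad
\h^0(u,v):=(\langle B\rangle Du,Dv)\quad\text{on}\quad W_2^1(\R^{n-1}).
\]
By \eqref{par} the function $A_0^0$ is real, so $\h^0$ is symmetric. The sum
$\sum_{i,j=1}^{n-1}B_{ij}\zeta_i\zeta_j$ is the left hand side of \eqref{ell} at
$\zeta_n=-\sum_{j=1}^{n-1}b_j\zeta_j$, so $(A_{ij}^0)$ is elliptic with the same
constant $c_0$. Hence, by the Cauchy--Schwarz inequality, both forms $\h=\h^\e,\h^0$
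satisfy
\begin{equation}\label{gar}
|\h(u,v)|\leqslant C\|u\|_1\|v\|_1,\qquad
\RE\h(v,v)\geqslant\frac{c_0}2\|v\|_1^2-C\|v\|^2.
\end{equation}

The next lemma is Nirenberg's classical difference quotient argument. Its constant is
independent of $\e$ because the coefficients are never differentiated in $x_n$.

\begin{lemma}\label{lm1}
Let $\h$ be $\h^\e$ or $\h^0$, and let $u\in W_2^1$, $g\in L_2$ satisfy
\begin{equation}\label{weak}
\h(u,v)=(g,v)\quad\text{for all}\quad v\in W_2^1.
\end{equation}
Then $Du\in W_2^1$ and $\|Du\|_1\leqslant C(\|g\|+\|u\|)$.
\end{lemma}

\begin{proof}
We move the term with $A_0$ or $A_0^0$ into $g$. The remaining coefficients are
uniformly Lipschitz in $x'$. Taking $v=u$ and using \eqref{gar}, we get
$\|u\|_1\leqslant C(\|g\|+\|u\|)$. Let $\delta_t$ be the difference quotient with
step $t$ in a variable $x_j$, $j<n$, so that $\|\delta_tv\|\leqslant\|v\|_1$. By the
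discrete product rule and summation by parts,
\begin{equation}\label{dq}
|\h(\delta_tu,v)|\leqslant|\h(u,\delta_{-t}v)|+C\|u\|_1\|v\|_1,
\end{equation}
and $|\h(u,\delta_{-t}v)|\leqslant\|g\|\|v\|_1$ by \eqref{weak}. Taking
$v=\delta_tu$ and using \eqref{gar}, we obtain
$\|\delta_tu\|_1\leqslant C(\|g\|+\|u\|_1)$. It remains to let $t\to0$.
\end{proof}

\begin{lemma}\label{lm2}
Operator $\Ho$ is self-adjoint. Operator $\He$ is closed, and its adjoint is obtained
by replacing $\alpha$, $A_0$ with $-\alpha$, $\overline{A_0}$.
\end{lemma}

\begin{proof}
By \eqref{gar} both forms are closed and sectorial. For such a densely defined form,
\eqref{weak} defines a closed operator $u\mapsto g$, and the form
$\overline{\h(v,u)}$ defines its adjoint \cite[Ch.~VI, Thms.~2.1,~2.5]{K}. So it is
enough to show that our forms define $\He$ and $\Ho$. Integration by parts shows that
they define extensions of these operators. Conversely, let \eqref{weak} hold. For
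$\h^0$, Lemma~\ref{lm1} says that $u\in W_2^2$. For $\h^\e$, compactly supported $v$
give $\p_nq=D^*(BDu+aq)-g$. By Lemma~\ref{lm1} this function and $Dq$ lie in $L_2$;
note that $D^*$ does not differentiate $A_0$. Hence $q$ and
$\p_nu=q/A_{nn}-b\cdot Du$ lie in $W_2^1$, so $u\in W_2^2$. Now arbitrary $v$ give
$q=0$ on $\p\Om^\e$.
\end{proof}

\begin{lemma}\label{lm3}
Uniformly for $\lambda$ in a compact subset of $\mathbb{C}\setminus\sigma(\Ho)$, we
have
\begin{equation}\label{R0}
\|D(\Ho-\lambda)^{-1}g\|_1\leqslant C\|g\|,
\end{equation}
and $(\Ho-\lambda)w=D^*r$ with $r\in L_2$ implies $\|Dw\|\leqslant C\|r\|$.
\end{lemma}

\begin{proof}
Estimate \eqref{R0} follows from Lemma~\ref{lm1}. In the identity
$\h^0(w,v)-\lambda(w,v)=(r,Dv)$ we first take $v=(\Ho-\overline\lambda)^{-1}w$ and get
$\|w\|^2\leqslant C\|r\|\|w\|$. Then we take $v=w$ and use \eqref{gar}.
\end{proof}

\section{Uniform resolvent convergence}

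Here we prove Theorem~\ref{th1}. Let $\lambda\in\mathbb{M}$, let $u$ be an arbitrary
function in the domain of $\He$, and put
\[
f:=(\He-\lambda)u,\qquad u^0:=(\Ho-\lambda)^{-1}\Q f,\qquad S:=\|f\|+\|u\|.
\]
The definition of the flux, the equation and the boundary condition read
\begin{align}
\p_nu&=q/A_{nn}-b\cdot Du,\label{s1}\\
\p_nq&=D^*(BDu+aq)-\lambda u-f,\qquad q|_{\p\Om^\e}=0.\label{s2}
\end{align}

\emph{The flux is small.} Lemma~\ref{lm1} gives $\|Du\|_1\leqslant CS$, and then
\eqref{s2} gives $\|\p_nq\|\leqslant CS$. On an interval of length $\e$ we have the
Poincar\'e inequalities
\begin{equation}\label{poin}
\|w-\Q w\|\leqslant\e\|\p_nw\|,\qquad\text{and}\qquad
\|w\|\leqslant\e\|\p_nw\|\quad\text{if}\quad w|_{\p\Om^\e}=0.
\end{equation}
Applying them to $Du$ and $q$, we get
\begin{equation}\label{small}
\|D(u-\Q u)\|+\|q\|\leqslant C\e S.
\end{equation}

\emph{Averaging.} We apply $\Q$ to \eqref{s2}. The left hand side vanishes by the
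boundary condition. Put $B_*:=B(x',\xi,0)$. Since
$\Q(B_*D\Q u)=\langle B\rangle D\Q u$, the result is
\begin{equation}\label{av}
(\Ho-\lambda)(u^0-\Q u)=D^*r,\qquad
r:=\Q\big((B-B_*)Du+B_*D(u-\Q u)+aq\big).
\end{equation}
As $A_{nn}\geqslant c_0$, we have $|B-B_*|\leqslant C\eta$, so
$\|r\|\leqslant C(\e+\eta)S$ by \eqref{small}. Lemma~\ref{lm3} and \eqref{small} yield
\begin{equation}\label{key}
\|D(u-u^0)\|\leqslant C(\e+\eta)S.
\end{equation}

\emph{Existence of the resolvent.} The first component of $D(u-u^0)$ is $u-u^0$, and
$\|u^0\|\leqslant C\|f\|$. Hence $S\leqslant C\|f\|+C(\e+\eta)S$, that is,
$S\leqslant C\|f\|$ for small $\e$. So $\He-\lambda$ is injective and has closed
range. By Lemma~\ref{lm2}, $(\He)^*$ is an operator of the same class, and by
\eqref{par} it has the same limiting operator. Therefore $(\He)^*-\overline\lambda$
is injective too, and $\lambda\notin\sigma(\He)$. Now \eqref{key} gives \eqref{est0}.

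\emph{The corrector.} By definition $\e\W u^0=-\int_0^{x_n}b\cdot Du^0\di x_n$. Hence
$\|D(\e\W u^0)\|\leqslant C\e\|f\|$ by \eqref{R0}, and by \eqref{s1}
\[
\p_n(u-u^0-\e\W u^0)=q/A_{nn}-b\cdot D(u-u^0).
\]
Together with \eqref{small} and \eqref{key} this gives \eqref{est1}.
Theorem~\ref{th1} is proved.

\begin{remark}\label{rm2}
Suppose that $\alpha(\cdot,\e)\in W_\infty^1$ for each $\e\in[0,\e_0]$, with no
uniform bound on the gradient. Then \eqref{gar} and Lemma~\ref{lm2} remain valid.
Theorem~\ref{th1} applies to the operator $\widetilde{\mathcal H}$, with form
$\widetilde\h$, in which $\alpha(\cdot,\e)$ is replaced by $\alpha(\cdot,0)$. For
$w:=u-(\widetilde{\mathcal H}-\lambda)^{-1}f$ and
$v:=(\widetilde{\mathcal H}^*-\overline\lambda)^{-1}w$ we have
\[
\|w\|^2=\widetilde\h(u,v)-\h^\e(u,v)\leqslant C\eta\|u\|_1\|v\|_1
\leqslant C\eta S\|w\|.
\]
Thus $\|u-u^0\|\leqslant C(\e+\eta)S$. The existence of the resolvent and
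\eqref{est0} follow as above.
\end{remark}

\section{Convergence of spectrum}

In this section we prove Theorem~\ref{th2}. Its first statement is Theorem~\ref{th1}
applied to $\mathbb{M}$ with the open $d$-neighborhood of $\sigma(\Ho)\cap\mathbb{M}$
removed.

Let $\gamma$ be a small circle centered at $\lambda^0$, let $\Pi^0$ be the orthogonal
projector onto $\ker(\Ho-\lambda^0)$, and let
\[
\Pi^\e:=-\frac1{2\pi\iu}\oint_\gamma(\He-\lambda)^{-1}\di\lambda,\qquad
E^\e:=\Pi^\e L_2(\Om^\e).
\]
By \eqref{est0}, $\|\Pi^\e-\Pi^0\Q\|\leqslant C(\e+\eta)$. Projectors at distance less
than one have equal ranks, so $\dim E^\e=m$. Hence the spectrum inside $\gamma$
consists of $m$ eigenvalues. They converge to $\lambda^0$ by the first statement.

Let $(\Pp u)(x):=u(x',-x_n)$ and $[u,v]:=(u,\Pp v)$. For $\psi\in E^\e$ we have
$\|\psi-\Q\psi\|\leqslant\|\psi-\Pi^0\Q\psi\|\leqslant C(\e+\eta)\|\psi\|$. Since
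$\Pp\Q=\Q\Pp=\Q$, for small $\e$ we get
\[
[\psi,\psi]\geqslant\|\psi\|^2-2\|\psi-\Q\psi\|^2\geqslant\tfrac12\|\psi\|^2.
\]
Thus $[\cdot,\cdot]$ is a scalar product on $E^\e$.

By \eqref{par}, $\h^\e(\Pp u,\Pp v)=\overline{\h^\e(\overline u,\overline v)}$. So if
$\psi$ is an eigenfunction, then $\Pp\overline\psi$ is an eigenfunction for the
conjugate eigenvalue. For $m=1$ the only eigenvalue inside $\gamma$ is therefore real.
If $A_1,\ldots,A_n$ are real, then also $\h^\e(\overline u,\overline v)=\h^\e(v,u)$,
and for $u,v\in E^\e$
\[
[\He u,v]=\h^\e(u,\Pp v)=\overline{\h^\e(v,\Pp u)}=[u,\He v].
\]
In both cases of \eqref{real} the restriction of $\He$ to $E^\e$ is self-adjoint with
respect to $[\cdot,\cdot]$. This proves Theorem~\ref{th2}.

\begin{example}\label{ex}
Condition \eqref{real} cannot be omitted. Let $n=3$, let $(\rho,\theta)$ be polar
coordinates in the plane of $x'$, and put $\chi:=\xi e^{-\rho^2}$. The coefficients
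\[
A_{ij}=\delta_{ij},\quad A_1=\tfrac\iu2\chi x_2,\quad A_2=-\tfrac\iu2\chi x_1,\quad
A_3=\alpha=0,\quad A_0=V(\rho)+\iu\chi,
\]
with real $V\in C_0^\infty(\R^2)$, satisfy all our other assumptions and those of
\cite{B}. Here $\He=-\Delta+V+\iu\chi-\iu\chi\p_\theta$ with the Neumann condition,
and $\Ho=-\Delta+V$. Let $V$ be a well so deep that $\Ho$ has a negative eigenvalue
$\lambda^0$ with an eigenfunction $\phi=g(\rho)e^{\iu\theta}$.

Operator $\He$ commutes with rotations and $\Pi^\e\phi\ne0$, so $E^\e$ contains an
eigenfunction $\psi=G(\rho,x_3)e^{\iu\theta}$. Suppose that its eigenvalue $\lambda$
is real. The Neumann operator $\mathcal L:=-\Delta+V-\lambda$ is then self-adjoint.
The parts $\psi_+$, $\psi_-$ of $\psi$ that are even and odd in $x_3$ satisfy
$\mathcal L\psi_\pm=-(1+\iu)\chi\psi_\mp$. With $z:=(\chi\psi_+,\psi_-)$ we get
\[
(\mathcal L\psi_-,\psi_-)=-(1+\iu)z,\qquad
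(\mathcal L\psi_+,\psi_+)=-(1+\iu)\overline z.
\]
Both numbers are real, while their product is $2\iu|z|^2$. Hence $z=0$. By
\eqref{poin}, $(\mathcal L\psi_-,\psi_-)\geqslant(\e^{-2}-C)\|\psi_-\|^2$, so
$\psi_-=0$. Then $\chi\psi_+=0$ and $\psi=0$, a contradiction. Thus $\lambda$ is
non-real for all small $\e$.
\end{example}

\section{Asymptotic expansions}

In this section we prove Theorem~\ref{th3}. We regard functions on $\Om^\e$ as
functions of $(x',\xi)\in\Om$, so that $\|\cdot\|$ is the norm of $L_2(\Om)$. Let
$\p^\beta$ denote derivatives in $x'$. Let $X$ be the space of functions for which
all the norms $|w|_s:=\sum_{|\beta|\leqslant s}\|\p^\beta w\|$ are finite.

\begin{lemma}\label{lm4}
Let $\mathcal H$ be $\He$ or $\Ho$, and let $(\mathcal H-\lambda)u=f\in X$ with
$\lambda$ in a bounded set. Then for each $s\geqslant0$
\[
T_s:=\sum_{|\beta|\leqslant s}\|\p^\beta u\|_1\leqslant C_s(|f|_s+\|u\|).
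\]
\end{lemma}

\begin{proof}
For $s=0$ this follows from Lemma~\ref{lm1}. Let $T_s<\infty$ and $|\beta|=s$. By the
Leibniz rule, $\h(\p^\beta u,v)$ equals $(\p^\beta(f+\lambda u),v)$ plus terms
$\h_\mu(\p^\mu u,v)$ with $|\mu|<s$. The coefficients of the forms $\h_\mu$ are
multiples of $x'$-derivatives of those of $\h$. We replace $v$ by $\delta_{-t}v$ and
sum by parts in the terms with $\h_\mu$. This gives
$|\h(\p^\beta u,\delta_{-t}v)|\leqslant C(|f|_s+T_s)\|v\|_1$. Using \eqref{dq} for
$\p^\beta u$ as in Lemma~\ref{lm1}, we get $T_{s+1}\leqslant C(|f|_s+T_s)$.
\end{proof}

In particular, the eigenfunctions of $\Ho$ lie in $X$. For $\lambda\in\gamma$ the
operator $(\Ho-\lambda)^{-1}$ is uniformly bounded in each norm $|\cdot|_s$, and by
the resolvent identity it is continuous in $\lambda$.

We say that a function of $\e$ and $\lambda\in\gamma$ with values in $X$ has an
\emph{expansion of order $N$} if it equals $\sum_{p=0}^{N-1}\e^pw_p+O(\e^N)$ in each
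norm $|\cdot|_s$, uniformly in $\lambda$, with $w_p\in X$ independent of $\e$ and
continuous in $\lambda$. This property is preserved by $D$, $D^*$, $\Q$,
$(\Ho-\lambda)^{-1}\Q$, by integration in $\xi$, and by multiplication by $\lambda$,
$a$, $b$, $B$, $1/A_{nn}$. Multiplication by $\e$ raises the order by one.

\begin{lemma}\label{lm5}
Let $f=f(x')\in X$. Then $u:=(\He-\lambda)^{-1}f$ has a complete asymptotic expansion
in powers of $\e$ in $W_2^1(\Om)$, uniformly in $\lambda\in\gamma$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th1} and Lemma~\ref{lm4}, $u$ and $q$ have expansions of order $0$.
Suppose that they have expansions of order $N$. Since $\p_\xi=\e\p_n$, equations
\eqref{s1}, \eqref{s2} show that $\p_\xi u$ and $\p_\xi q$ have expansions of order
$N+1$. Hence so do
\[
q=\int_{-1/2}^\xi\p_\xi q\di\xi,\qquad
u-\Q u=(\mathrm{I}-\Q)\int_{-1/2}^\xi\p_\xi u\di\xi,
\]
and, by \eqref{av} with $B=B_*$, so does
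\[
\Q u=(\Ho-\lambda)^{-1}\Big(f-D^*\Q\big(BD(u-\Q u)+aq\big)\Big).
\]
By induction, $u$, $q$ and $\p_\xi u$ have expansions of all orders. By the formula
for $u-\Q u$, the expansion of $\p_\xi u$ is the termwise derivative of that of $u$.
\end{proof}

Let $f_1,\ldots,f_m$ be an orthonormal basis of $\ker(\Ho-\lambda^0)$. We integrate
$(\He-\lambda)^{-1}f_j$ and $\lambda(\He-\lambda)^{-1}f_j$ over $\gamma$. By
Lemma~\ref{lm5}, the functions $\Pi^\e f_j=f_j+O(\e)$ and $\He\Pi^\e f_j$ have
complete expansions in $W_2^1(\Om)$. The Gram matrix $[\Pi^\e f_j,\Pi^\e f_k]$ tends
to the unit matrix. Hence the Gram--Schmidt process gives a
$[\cdot,\cdot]$-orthonormal basis $e_j=f_j+O(\e)$ of $E^\e$ such that $e_j$ and
$\He e_j$ have complete expansions. In this basis the restriction of $\He$ to $E^\e$
has the matrix
\[
\mathrm L^\e:=\big([\He e_k,e_j]\big)_{j,k=1}^m .
\]
It has a complete expansion in powers of $\e$, and by the previous section it is
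Hermitian.

Given $N$, we write $\mathrm L^\e$ as a Hermitian matrix polynomial in $\e$ plus
$O(\e^N)$. By Rellich's theorem, the eigenvalues of a Hermitian matrix polynomial in
a real variable can be labelled so that they are analytic near zero
\cite[Ch.~II, \S6.1]{K}. Being analytic, they keep a fixed order for small $\e>0$. By
the minimax principle, the ordered eigenvalues of $\mathrm L^\e$ differ from them by
$O(\e^N)$. Since $N$ is arbitrary, this proves \eqref{as1}.

Suppose now that $|\lambda_k^\e-\lambda_j^\e|\geqslant c\e^\kappa$ for $k\neq j$. The
eigenprojectors of $\mathrm L^\e$ are
\[
\mathrm P_k^\e=\prod_{j\ne k}
\frac{\mathrm L^\e-\lambda_j^\e}{\lambda_k^\e-\lambda_j^\e}.
\]
The expansion of each denominator has a nonzero term, so $\mathrm P_k^\e$ has a
complete expansion in integer powers of $\e$. No negative powers occur, because
$\|\mathrm P_k^\e\|=1$. The limits $\mathrm P_k^0$ are orthogonal projectors onto
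mutually orthogonal lines. We choose a unit vector $z_k$ on the $k$th line and put
\[
\psi_k^\e:=\e^{-1/2}\sum_{j=1}^m(\mathrm P_k^\e z_k)_j\,e_j,\qquad
\phi_k:=\sum_{j=1}^m(z_k)_j\,f_j.
\]
Then $\psi_k^\e$ is an eigenfunction for $\lambda_k^\e$, and $\e^{1/2}\psi_k^\e$ has
a complete expansion in $W_2^1(\Om)$ with leading term $\phi_k$. For the usual
Lebesgue measure we have
$\|\e^{-1/2}w\|_{W_2^1(\Om^\e)}\leqslant\e^{-1}\|w\|_{W_2^1(\Om)}$. So series
\eqref{as2} truncated after $p=N$ has error $O(\e^N)$ in $W_2^1(\Om^\e)$.
Theorem~\ref{th3} is proved.

Finally, the expansions may be substituted into the identity
$\h^\e(\psi_k^\e,v)=\lambda_k^\e(\psi_k^\e,v)$ with fixed $v\in W_2^1(\Om)$. Comparing
powers of $\e$ shows that $\Lambda_k^{(p)}$ and $\phi_k^{(p)}$ solve, in the weak
sense, the recurrent boundary value problems of the multiscale method, from which the
coefficients are found in \cite[\S6]{B}.

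\end{document}
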